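# Quark-lepton complementarity and seesaw thresholds in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quark-lepton complementarity (QLC) scenario in which bimaximal mixing comes from a type-I seesaw with quark-like Dirac masses. Without radiative corrections it now misses the measured $\theta_{12}$ by more than $5\sigma$. We solve its one-loop evolution through the three seesaw thresholds in closed form, for arbitrary phases, and obtain a sum rule for the low-energy masses and mixing. In the minimal supersymmetric standard model (MSSM) the sum rule shows that running cannot remove the discrepancy for $\sum m_i\le0.12$ eV. In the standard model (SM) an inverted hierarchy is excluded, because the thresholds split $\nu_1$ and $\nu_2$ too strongly. For normal ordering the relative Majorana phase is a closed function of the lightest mass, which is typically confined to a window of a few meV. We give an SM solution with three real input masses that reproduces all six oscillation parameters within about $1\sigma$.

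## I. Introduction

The Cabibbo angle and the solar angle add up to nearly $45^\circ$. This suggests that lepton mixing is a bimaximal rotation corrected by the CKM matrix [1]. Such a relation would hold at a high scale $M_F$, so it must be renormalized before it is compared with data.

Schmidt and Smirnov [2] did this numerically for a seesaw realization. They found that the correction to $\theta_{12}$ is generally positive in the MSSM. In the SM it can be negative if the relative Majorana phase exceeds $\pi/2$. They noted that no simple analytic formula was available in the SM. At that time the correction was optional. After the JUNO measurement [3,4] it is needed, with a definite sign and size.

The mechanism of the SM effect is known. Between thresholds, decoupled and active right-handed (RH) neutrinos give contributions that are rescaled by different factors [5,6]. The corresponding equations were completed in [7]. First-order formulas for the angles, and a bimaximal example with a free Dirac matrix, were given in [8]; numerical studies include [9]. That these corrections can overshoot the solar splitting was observed, in another model, in [10]. Corrections to mixing sum rules without thresholds were studied in [11].

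In this paper we show that the quark-like hierarchy of Dirac masses makes the problem solvable to all orders in the threshold logarithms. This is necessary, because the expansion parameter is not always small. The solution also lets us hold the low-energy $\Delta m^2_{21}$ fixed, which turns out to be a strong constraint.

Sec. II states what the data require. Sec. III treats the seesaw. Sec. IV gives the solution and applies it to the MSSM, and Sec. V applies it to the SM. Sec. VI discusses the 1-3 mixing and the limits of validity. All numbers are evaluations of the formulas shown; no numerical integration of the evolution equations is used.

## II. Status of QLC

### A. The scenario

We work in the basis where the neutrino Dirac matrix is diagonal. At $M_F$ the light mass matrix is

$$m^0=U_{bm}\,{\rm diag}(m_1^0,m_2^0,m_3^0)\,U_{bm}^T,\qquad U_{bm}=\frac12\begin{pmatrix}\sqrt2&\sqrt2&0\\-1&1&\sqrt2\\1&-1&\sqrt2\end{pmatrix},\tag{1}$$

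with complex $m_i^0$. If $U_\nu$ diagonalizes the low-energy matrix $m$, then

$$U_{PMNS}=V^\dagger\,\Gamma\,U_\nu ,\tag{2}$$

where $V$ is the CKM matrix and $\Gamma$ is an arbitrary diagonal phase matrix.

We take $V_{us}=0.2251$, $V_{cb}=0.047$, $|V_{ub}|=0.0041$ and $\delta_q=1.139$. These are the values in [12], with $V_{cb}$ and $V_{ub}$ raised by about 12% to account for SM running.

### B. A parameterization-independent measure

Define

$$p_i=|(U_\nu)_{1i}|^2,\qquad C=p_1-p_2 .\tag{3}$$

Bimaximal mixing has $C=p_3=0$. A small $C$ shifts the solar angle by $\Delta\theta_{12}\approx-C/2$.

By (2), $C$ is the expectation value of $J_{\alpha\beta}=U_{\alpha1}U^*_{\beta1}-U_{\alpha2}U^*_{\beta2}$, with $U=U_{PMNS}$, in a unit vector with moduli $(V_{ud},V_{us},|V_{ub}|)$. Since $\|J\|=1$, for all phases

$$C\ge V_{ud}^2J_{ee}+V_{us}^2J_{\mu\mu}-2V_{ud}V_{us}|J_{e\mu}|-2|V_{ub}|-|V_{ub}|^2 .\tag{4}$$

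In the standard parameterization,

$$\begin{aligned}J_{ee}&=c_{13}^2\cos2\theta_{12},\\ |J_{e\mu}|&=c_{13}\,|c_{23}\sin2\theta_{12}+s_{23}s_{13}\cos2\theta_{12}\,e^{i\delta}|,\\ J_{\mu\mu}&=-(c_{23}^2-s_{23}^2s_{13}^2)\cos2\theta_{12}+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta .\end{aligned}$$

### C. Experimental status

We use the normal-ordering fit of [4] (variant ATM-IC23), listed in Table I. For $U_\nu=U_{bm}$, minimizing over $\Gamma$ gives

$$\sin^2\theta_{12}\ge\frac12-\frac{V_{ud}R/\sqrt2}{V_{ud}^2+R^2/2}=0.335,\qquad R=|V_{cd}|+|V_{td}|.$$

The measured value is $0.3039^{+0.0054}_{-0.0055}$.

At the measured angles the right side of (4) decreases with $\cos\delta$. Propagating the errors linearly, we find

$$C\ge0.047\pm0.012\ \ (\text{any }\delta),\qquad C\ge0.069\pm0.012\ \ (\delta=\pi).\tag{5}$$

This is what radiative corrections must supply.

## III. Seesaw and QLC

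Let

$$x=\frac{m_1^0+m_2^0}{2},\quad b=\frac{m_2^0-m_1^0}{2},\quad w=m_3^0,\quad s=x-\frac{b^2}{x}=\frac{m_1^0m_2^0}{x},$$

and $u_\pm=(e_2\pm e_3)/\sqrt2$. Gaussian elimination of (1) gives

$$m^0=T_1+T_2+T_3,\qquad T_k=d_k\,l_kl_k^T,\tag{6}$$

with

$$\begin{aligned}d_1&=x,& l_1&=e_1+\frac bx\,u_-,\\ d_2&=\frac{w+s}{2},& l_2&=e_2+\frac{w-s}{w+s}\,e_3,\\ d_3&=\frac{2ws}{w+s},& l_3&=e_3 .\end{aligned}$$

In particular, $T_2+T_3=s\,u_-u_-^T+w\,u_+u_+^T$.

Quark-lepton symmetry gives the Dirac matrix $m_D=v\,{\rm diag}(y_1,y_2,y_3)$, with $y_k/y_{k+1}\sim\epsilon\sim3\times10^{-3}$. Up to an overall sign,

$$M_R^{-1}=m_D^{-1}m^0m_D^{-1}=\sum_k\frac{d_k}{y_k^2v^2}\,n_kn_k^T,\qquad n_k=e_k+\sum_{j>k}\frac{y_k}{y_j}(l_k)_j\,e_j .$$

The vectors $n_k$ are orthonormal up to $O(\epsilon l)$. Hence the RH masses are

$$M_k=y_k^2v^2/|d_k|,\tag{7}$$

as in [2,13].

Orthogonalization gives the $k$th eigenvector components $O(l\,y_j/y_k)$ along $e_j$ for $j<k$. Multiplication by $m_D$ suppresses these by a second factor $y_j/y_k$. Therefore **$T_k$ is the contribution of the $k$th RH mass eigenstate**, up to relative corrections $O(\epsilon^2l^2)$ and $O(M_k/M_{k+1})$. We neglect these, and so assume $M_1\ll M_2\ll M_3$.

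## IV. RG effects: general consideration and the MSSM case

### A. Solution of the evolution equations

Let $m_5$ be the part of $m$ due to RH neutrinos that have already decoupled. The one-loop SM equations are [5,7]

$$\begin{aligned}16\pi^2\frac{dm}{d\ln\mu}&=\alpha_1m+Pm+mP^T+(\alpha_2-\alpha_1)m_5,\\ 16\pi^2\frac{dm_5}{d\ln\mu}&=\alpha_2m_5+P'm_5+m_5P'^T .\end{aligned}\tag{8}$$

Here $P=(Y_\nu Y_\nu^\dagger-3Y_eY_e^\dagger)/2$ and $P'=(7Y_\nu Y_\nu^\dagger-3Y_eY_e^\dagger)/2$, where $Y_\nu$ contains only the active RH neutrinos. The $\alpha_i$ are flavor blind. For the potential $\lambda(H^\dagger H)^2$,

$$\gamma\equiv\frac{\alpha_2-\alpha_1}{16\pi^2}=\frac{4\lambda+\frac32(g^2+g'^2)}{16\pi^2}.$$

We drop $y_\tau^2$, $y_2^2$ and $y_1^2$, whose integrated effect is below $10^{-4}$. There are then two regimes.

(i) Above $M_3$, $m_5=0$ and $P=\frac12y_3^2\,e_3e_3^T$. Up to a common factor, $m^0\to Zm^0Z$ with $Z={\rm diag}(1,1,z)$. Gaussian elimination commutes with this rescaling, so $T_k\to ZT_kZ$.

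(ii) Below $M_3$, $P=P'=0$. Each term runs with $\alpha_1$ above its own threshold and with $\alpha_2$ below it.

Absorbing the common factor in the $m_i^0$, we obtain

$$m=Z\,(T_1+r_2T_2+r_3T_3)\,Z,\tag{9}$$

$$r_k=\exp\Big(-\int_{M_1}^{M_k}\gamma\,d\ln\mu\Big),\qquad z=\exp\Big(-\int_{M_3}^{M_F}\frac{y_3^2}{32\pi^2}\,d\ln\mu\Big).$$

If $M_3>M_F$, it is replaced by $M_F$. The running of $Y_e$ above $M_3$ multiplies $V_{cb}$ and $V_{ub}$ by $z^3$; we regard this as included in $V$.

The SM couplings [12,14] give $\gamma\approx0.0063$, $0.0052$, $0.0046$ and $0.0043$ at $10^5$, $10^8$, $10^{12}$ and $10^{16}$ GeV. Typically $r_2\approx0.95$, $r_3\approx0.90$ and $z>0.99$.

Now put $\zeta=(1+z^2)/2$ and introduce the orthonormal vectors

$$u_-'=\frac{e_2-ze_3}{\sqrt{2\zeta}},\qquad u_+'=\frac{ze_2+e_3}{\sqrt{2\zeta}} .$$

They satisfy $Zu_-=\sqrt\zeta\,u_-'$ and $Zu_+=[(1-\zeta)u_-'+zu_+']/\sqrt\zeta$. Write the bracket in (9) as $T_1+r_2(T_2+T_3)-(r_2-r_3)T_3$. In the basis $(e_1,u_-',u_+')$ the matrix is then tridiagonal:

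$$m=\begin{pmatrix}x&\sqrt\zeta\,b&0\\ \sqrt\zeta\,b&d&t\\0&t&h\end{pmatrix}.\tag{10}$$

For $z=1$ its entries are

$$t_0=(r_2-r_3)\frac{ws}{w+s},\qquad d_0=x-(1-r_2)s-t_0,\qquad h_0=r_2w-t_0 .$$

For general $z$,

$$h=\frac{z^2}{\zeta}h_0,\qquad t=zt_0+\frac{z(1-\zeta)}{\zeta}h_0,\qquad d=\zeta d_0+2(1-\zeta)t_0+\frac{(1-\zeta)^2}{\zeta}h_0 .$$

The correction $(1-r_2)s$ can exceed $x$ itself, since $s$ grows as $m_1^0+m_2^0\to0$. This is why a first-order treatment is not enough.

### B. A low-energy sum rule

Choose the first row of $U_\nu$ to be real, and let $\tilde m_i=m_ie^{i\varphi_i}$ be the low-energy masses. Then

$$x=\sum_ip_i\tilde m_i,\qquad G\equiv(m^{-1})_{11}=\sum_i\frac{p_i}{\tilde m_i},\qquad H\equiv(mm^\dagger)_{11}=\sum_ip_im_i^2 .$$

Define

$$\omega=\frac{w}{w+s},\qquad K=\frac{1-\omega}{r_2}+\frac{\omega}{r_3}.\tag{11}$$

From (9), $\det m=r_2r_3z^2xsw$. Also $h_0=r_2r_3wK$. Hence

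$$K\det m=\zeta(x^2-b^2)\,h.\tag{12}$$

Expanding the determinant of (10) along its first row gives $(xG-1)\det m=\zeta b^2h$. Adding this to (12),

$$(xG-1+K)\det m=\zeta x^2h .\tag{13}$$

We eliminate $h/\det m$ and use $\zeta|b|^2=H-|x|^2$. The result is

$$\boxed{(H-|x|^2)\,|xG-1+K|=\zeta\,|x|^2\,|xG-1|}\tag{14}$$

Equations (12)–(14) are exact consequences of (9), for either mass ordering and all phases. Both thresholds enter only through $K$.

### C. The MSSM

In the MSSM the decoupled and active contributions run in the same way [5,6]. So $r_2=r_3=K=1$, and

$$\ln z=-\frac{1}{16\pi^2}\int(y_\tau^2+y_3^2)\,d\ln\mu,$$

where the $y_3$ term acts only above $M_3$.

The $\tau$ direction differs slightly from $e_3$. The part of this difference proportional to $V_{cb}$ keeps $Z$ block diagonal, so (13) still holds with $\zeta=|Zu_-|^2$. We neglect the part proportional to $V_{ub}$.

With $K=1$, Eq. (13) becomes

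$$m_1m_2|G|=\zeta'|x|,\qquad \zeta'=\zeta|h|/m_3 .$$

Write $\Delta_{ij}=m_i^2-m_j^2$. Inserting the sums for $x$ and $G$ gives the identity

$$\begin{aligned}m_1^2m_2^2|G|^2-|x|^2={}&\Big[p_1^2-p_2^2-p_3^2-2p_2p_3\frac{m_2}{m_3}\cos(\varphi_2-\varphi_3)\Big]\Delta_{21}\\&-\frac{2p_3\Delta_{32}}{m_3}{\rm Re}(xe^{-i\varphi_3})+\frac{p_3^2\Delta_{31}\Delta_{32}}{m_3^2}.\end{aligned}$$

The left side equals $-(1-\zeta'^2)|x|^2$, and the last term is non-negative for both orderings. For $\zeta'<1$, completing the square in $x$ yields

$$(1-p_3)\,C\le p_3^2+2p_2p_3\frac{m_2}{m_3}+\frac{p_3^2\,\Delta_{32}^2}{(1-\zeta'^2)\,m_3^2\,\Delta_{21}} .\tag{15}$$

For normal ordering $|h|\le m_3$, so $\zeta'$ may be replaced by $\zeta$. For inverted ordering $|h|/m_3=1+O((1-z)^2)$.

Inequality (15) holds for all phases. For $p_3=0$ it reduces to the known sign of the running [15]. In general it shows that a positive $C$ is limited by the radiatively generated $p_3$.

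To evaluate it we use the first-order result (23) below, with $t/h=(1-\zeta)/z$:

$$\sqrt{p_3}\lesssim\frac{1-\zeta}{z}\,\frac{m_2m_3}{|\Delta_{31}|}.$$

Take $z\ge0.9$, which covers $\tan\beta\lesssim50$, and $\sum m_i\le0.12$ eV. The extreme cases are:

- normal ordering with $m_1=30$ meV, where $p_3\lesssim0.006$ and $C\lesssim0.008$;
- inverted ordering with $m_3=16$ meV, where $p_3\lesssim0.0013$ and $C\lesssim0.008$.

Thus $C\lesssim0.01$. This falls short of (5) by about $3\sigma$ for arbitrary $\delta$, and by about $5\sigma$ for $\delta\approx\pi$. Low-energy superpartner thresholds [16] are a separate effect and are not included.

## V. RG effects in the Standard Model

### A. Sign of the correction

Set $z=1$ and neglect the mixing with the third state. The upper block of (10) then gives

$$C\Delta_{21}=|d|^2-|x|^2,\qquad d=x-(1-\kappa)s,\qquad \kappa=r_2-(r_2-r_3)\omega .$$

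For real $\kappa$, to first order in $1-\kappa$,

$$\Delta\theta_{12}\approx(1-\kappa)\,\frac{m_1m_2}{\Delta_{21}}\;\frac{(m_1^2+m_2^2)\cos\varphi+2m_1m_2}{m_1^2+m_2^2+2m_1m_2\cos\varphi},\tag{16}$$

where $\varphi=\varphi_2-\varphi_1$. The correction is negative when

$$\cos\varphi<-\frac{2m_1m_2}{m_1^2+m_2^2}.$$

This explains the zero line found numerically in [2], which starts at $\pi/2$ and moves towards $\pi$ as $m_1$ grows.

### B. Inverted hierarchy

Let $m_*=\min(|m_1^0|,|m_2^0|)$, and suppose $|m_3^0|\le m_*/5$. This corresponds to $m_3\lesssim10$ meV. Assume

$$r_2\le0.96,\qquad r_2-r_3\le0.08,\qquad z\ge0.99 .$$

These conditions hold for $M_2/M_1\gtrsim3\times10^3$ and $M_F\le M_{GUT}$. We show that **for all phases the ratio of the two largest low-energy masses is below 0.982.**

Since $|s|\ge m_*$, we have $|\omega|\le1/4$ and $|1-\omega|\le5/4$. It follows that

$$|\kappa|\le0.98,\qquad |t_0|\le0.02\,m_*,\qquad |h_0|\le0.212\,m_* .$$

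Let $B$ be the upper $2\times2$ block of (10), with singular values $\beta_2\ge\beta_1$. Its determinant is

$$\det B=\zeta xs\Big[\kappa+\frac{2(1-\zeta)t_0+(1-\zeta)^2h_0/\zeta}{\zeta s}\Big].$$

The modulus of the bracket is at most $0.9805$. Furthermore,

$$\zeta|xs|=\zeta|x^2-b^2|\le H\le\beta_2^2 .$$

Therefore $\beta_1/\beta_2=|\det B|/\beta_2^2\le0.9805$. From $\beta_2^2\ge H\ge\zeta m_*^2$ we also get $|t|\le0.023\,\beta_2$ and $|h|\le0.214\,\beta_2$.

The largest singular value of $m$ is at least $\beta_2$. The second is at most $\|m-R\|$ for any rank-one matrix $R$. Take $R$ to be the leading singular component of $B$, and bound $\|m-R\|$ by the norm of the matrix of its block norms. The mass ratio is then at most

$$\left\|\begin{pmatrix}0.9805&0.023\\0.023&0.214\end{pmatrix}\right\|\le0.9805+\frac{0.023^2}{0.9805-0.214}<0.982 .\tag{17}$$

Inverted ordering requires $m_1/m_2\ge(1-\Delta_{21}/|\Delta_{32}|)^{1/2}=0.9852\pm0.0002$. So this hierarchy is excluded by the mass splittings alone, without any use of the mixing angles.

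### C. Normal ordering

Since $|h|\le m_3$, Eq. (12) gives the exact bound

$$|K|\,m_1m_2\le p_1m_1^2+p_2m_2^2+p_3m_3^2 .\tag{18}$$

For $|K|>1$ and small $p_3$ it forbids a nearly degenerate $\nu_1$–$\nu_2$ pair. This restricts the degenerate region considered in [2].

To go further, we expand in the mixing of $u_+'$ with the light pair. We take $\tau\equiv t_0/h_0$ with $|\tau|\le0.15$, which holds for $|w+s|\gtrsim0.4|s|$. The neglected terms are shifts of $x$ by $p_3m_3$, and relative corrections $O(\tau^2)$ and $O(1-z)$ to the right side of (13).

Define

$$X=p_1\tilde m_1+p_2\tilde m_2,\qquad D=p_2\tilde m_1+p_1\tilde m_2,\qquad k=K-1,$$

$$\Pi=m_1m_2,\qquad X_0=p_2m_2-p_1m_1 .$$

The sum rule becomes

$$|XD+k\,\tilde m_1\tilde m_2|=|X|^2 .\tag{19}$$

**The Majorana phase.** Put $Q=p_1p_2(\tilde m_2-\tilde m_1)^2$. Then $XD=\tilde m_1\tilde m_2+Q$ and $|X|^2=H-|Q|$. On squaring (19), the $|Q|^2$ terms cancel. For real $K$ what remains is linear in $\cos\varphi$:

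$$2K\Pi\,p_1p_2\big[(m_1^2+m_2^2)\cos\varphi-2\Pi\big]+K^2\Pi^2=H^2-2Hp_1p_2\big[m_1^2+m_2^2-2\Pi\cos\varphi\big].$$

Its solution factorizes:

$$\cos^2\frac\varphi2=\frac{\big[(m_2-m_1)X_0-k\Pi\big]\big[k\Pi-C(m_1+m_2)X_0\big]}{(1-C^2)\,\Pi\,\big[k(m_1^2+m_2^2)+C\Delta_{21}\big]} .\tag{20}$$

The two zeros of the numerator are the ends of the allowed range of $m_1$.

**The mass window.** Both ends survive as inequalities for complex $K$:

$$C(m_1+m_2)X_0\le|k|\,\Pi,\qquad |K|\,\Pi\le p_1m_1^2+p_2m_2^2 .\tag{21}$$

The second is (18) with $p_3$ neglected. For the first, (19) implies $|X|(|D|-|X|)\le|k|\Pi$, while $|D|^2=|X|^2+C\Delta_{21}$. For $C>0$ the product $|X|(|D|-|X|)$ increases with $|X|$. If $X_0>0$, it equals $C(m_1+m_2)X_0$ at the minimal value $|X|=X_0$. If $X_0\le0$, the inequality is trivial.

In particular, $m_1=0$ is excluded. For $|s|\ll|w|$ one has $K\approx1/r_3\approx1.11$. With this value and $C=0.07$,

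$$2.3\ {\rm meV}\le m_1\le6.2\ {\rm meV},\qquad |\varphi-\pi|\le20^\circ .\tag{22}$$

For $\delta\approx\pi$ the $0\nu\beta\beta$ mass in this window is below about 2.5 meV.

As a check, take $C=0.052$, which means $\Delta\theta_{12}=-1.5^\circ$. Then (20) gives $m_1\ge1.8$ meV and $|\varphi-\pi|\le25^\circ$. The numerical contour of [2] has $m_1>2$ meV and $|\varphi-\pi|\lesssim30^\circ$.

**Dependence on $\theta_{23}$.** From $h_0+t_0=r_2w$ we have

$$K=\frac{1}{r_3(1+\tau)} .$$

The same $\tau$ rotates the third state, so that $\sin^2\theta_{23}\gtrsim0.44+{\rm Re}\,\tau$ to first order. The lower octant therefore requires ${\rm Re}\,\tau\lesssim0.065$. For $r_3\le0.92$ this gives $|K|>1.012$. With $C\ge0.047$, Eq. (21) then yields $m_1\lesssim12$ meV.

In the upper octant the two thresholds can cancel, $K\to1$. The window then moves to larger $m_1$, and we obtain no upper bound.

### D. A solution

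Take $\Gamma=1$ and the real masses

$$(m_1^0,m_2^0,m_3^0)=(-9.845,\ 11.355,\ 57.6)\ {\rm meV}.$$

With up-quark Dirac masses $(0.5\ {\rm MeV},\,0.25\ {\rm GeV},\,77\ {\rm GeV})$, Eq. (7) gives $M_k\approx3\times10^5$, $1.4\times10^9$ and $3\times10^{13}$ GeV. For $M_F=2\times10^{16}$ GeV we accordingly take $r_2=0.955$, $r_3=0.910$ and $z=0.995$.

Equation (10) now reads

$$m=\begin{pmatrix}0.755&10.574&0\\10.574&3.203&4.474\\0&4.474&50.511\end{pmatrix}{\rm meV}.$$

Its eigenvalues are $-8.816$, $12.334$ and $50.951$ meV. In the basis $e_i$ the eigenvectors form

$$U_\nu=\begin{pmatrix}0.7404&0.6718&0.0206\\-0.4394&0.4607&0.7711\\0.5086&-0.5800&0.6363\end{pmatrix}.$$

No expansion in $\tau$ is made here. Equation (2) then gives Table I.

**Table I.** The solution compared with the global fit [4].

| | Solution | Fit |
|---|---|---|
| $\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$ | 7.44 | $7.451^{+0.071}_{-0.069}$ |
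| $\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$ | 2.518 | $2.514\pm0.015$ |
| $\sin^2\theta_{12}$ | 0.3045 | $0.3039^{+0.0054}_{-0.0055}$ |
| $\sin^2\theta_{13}$ | 0.0218 | $0.02240^{+0.00052}_{-0.00057}$ |
| $\sin^2\theta_{23}$ | 0.538 | $0.480^{+0.076}_{-0.015}$ |
| $\delta$ | $\approx180^\circ$ | $(207^{+24}_{-38})^\circ$ |

The three masses were adjusted to the first three rows, and the other rows follow. The solution has $\sum m_i=0.072$ eV and $m_{\beta\beta}=1.2$ meV.

In the second variant of [4], which uses the collaborations' atmospheric tables, this $\theta_{23}$ lies outside the $1\sigma$ range but inside the $3\sigma$ range. The uncertainty of the leading-log values of $r_2$, $r_3$ and $z$ is not included in the table.

## VI. The 1-3 mixing, level crossing, and evolution above $M_{GUT}$

### A. The 1-3 mixing

From (10), $(mm^\dagger)_{1+}=\sqrt\zeta\,b\,t^*$. To first order,

$$\sqrt{p_3}\approx\frac{\sqrt\zeta\,|b\,t|}{|\Delta_{31}|}.\tag{23}$$

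For the solution above this gives 0.019, against the exact 0.0206.

The term is small, but it interferes with the Cabibbo contribution to $U_{e3}$. It allows $\sin^2\theta_{13}$ to fall below its uncorrected minimum, $(|V_{cd}|-|V_{td}|)^2/2=0.0232$.

### B. Level crossing

As $x\to0$, $M_2$ approaches $M_1$ and $r_2\to1$. One might expect the inverted hierarchy to become viable there. However, $|s|$ grows faster than $1-r_2$ falls.

To see this, set $z=1$ and let $e^{i\theta}$ be the phase of $\det B=\kappa xs$. Both singular values of $B-e^{i\theta}({\rm adj}\,B)^\dagger$ equal $\beta_2-\beta_1$. Choose the overall phase so that $\kappa s>0$. The 22 element of this matrix is then $d-|x|$, and its real part gives

$$\beta_2-\beta_1\ge|s|\,(\cos\arg\kappa-|\kappa|).\tag{24}$$

For $10^2\le M_2/M_1\le3\times10^3$ and $y_2/y_1\ge300$, Eq. (7) implies $|s|\gtrsim7|m_1^0m_2^0|^{1/2}$, while $1-r_2\gtrsim0.02$. Hence $\beta_2-\beta_1\gtrsim0.1\sqrt{\beta_1\beta_2}$, far above the solar splitting.

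The immediate neighborhoods of $M_1=M_2$ and $M_2=M_3$ are outside the validity of (9). We make no claim about them.

### C. Evolution above $M_{GUT}$

If no new fields contribute, raising $M_F$ changes only $z$, and also $r_3$ when $M_3>M_{GUT}$. Equations (9)–(15) keep their form. In the SM with $y_3\approx y_t$, running up to the Planck scale lowers $z$ by about 0.004.

## VII. Conclusion

With quark-like Dirac masses, the seesaw thresholds rescale the three terms in the Gaussian decomposition of the neutrino mass matrix. For QLC this gives the tridiagonal matrix (10) and the sum rule (14). They reproduce the SM behavior found numerically in [2], and they extend it in three ways.

- In the MSSM, running gives $C\lesssim0.01$ for $\sum m_i\le0.12$ eV, whereas the data require $C\gtrsim0.05$. The inequality behind this is exact; its numerical value uses first-order perturbation theory for $p_3$.
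- In the SM, an inverted hierarchy with $m_3\lesssim10$ meV is incompatible with the solar splitting for all phases, away from the level crossings.
- In the SM with normal ordering, the scenario fits present data. It needs a non-zero $m_1$, typically of a few meV, and a relative Majorana phase near $\pi$.

The scenario can therefore be tested by the mass ordering, by the octant of $\theta_{23}$ combined with the absolute mass scale, and by neutrinoless double beta decay.
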